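\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Q{\mathbb{Q}}\def\P{\mathbb{P}}
\def\K{\mathbb{K}}\def\F{\mathbb{F}}\def\Kb{\overline{\mathbb{K}}}\def\bk{\mathbf{k}}
\def\E{\mathcal{E}}\def\cN{\mathcal{N}}\def\cV{\mathcal{V}}\def\cW{\mathcal{W}}
\def\NS{\mathrm{NS}}\def\MW{\mathrm{MW}}\def\Gal{\mathrm{Gal}}

\begin{document}

\begin{center}
{\Large\bf Algebraic maps of zero entropy in two dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study multivalued algebraic maps of surfaces whose entropy vanishes in both directions of time, without requiring the iterates to stay in a fixed field extension. Every branch of such a map has at most quadratic degree growth. For algebraically stable maps we extend the theorem of Gizatullin and Diller--Favre: either the degrees are bounded, or the map preserves a fibration and its mean degree grows linearly or quadratically. Quadratic growth together with a first integral forces the map to cover a translation of elliptic curves, as a B\"acklund transformation does. We also show that the Cohen map has zero entropy, and give an unstable map whose mean degree grows like $\sqrt n$.
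\end{abstract}

\section{Introduction}

Algebraic entropy \cite{BV} tests a rational map for integrability through the degrees $d_n$ of its iterates:
$$\E=\lim_{n\to\infty}\frac{\log d_n}{n}.$$
For birational maps of surfaces the meaning of $\E=0$ is well understood, by work of Gizatullin \cite{G} and of Diller and Favre \cite{DF}. Either the degrees are bounded, or the map preserves a fibration and the degrees grow linearly or quadratically.

Many maps in the theory of integrable systems are multivalued. Hone, Ragnisco and Zullo \cite{HRZ} defined an entropy for those which have a branch whose iterates all lie in one finite extension $\C({\bf x})[\beta]$. They showed that the Cohen map is not of this kind, and they suggested that algebraic maps of zero entropy should be B\"acklund transformations. Averaging over all branches gives a notion that needs no such restriction, namely the first dynamical degree of Dinh and Sibony \cite{DS} (see also \cite{Tr}). It has been studied for special families \cite{DR,W}, and for surface correspondences of positive entropy \cite{LV}. For single-valued rational maps, Hu \cite{Hu} has recently proved that zero entropy implies polynomial growth in every dimension. To our knowledge there is no structure theorem for multivalued maps of zero entropy, even when the graph is finite over both factors.

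Here we prove such a theorem in two dimensions, the setting of all the examples in \cite{HRZ}. The classical argument does not carry over. It uses the invariance of the canonical class, whereas a multivalued map ramifies, and new ramification may appear at each step. We show that if the map has an invariant class of square zero but this class defines no fibration, then the ramification of all iterates, measured against that class, is uniformly bounded. A fixed point argument then confines the ramification to finitely many curves after a finite quotient, and this brings the canonical class back into play.

Section \ref{s2} gives the definitions and the main result, Theorem \ref{main}. The invariant class is constructed in section \ref{s3} and the fibration in section \ref{s4}. Section \ref{s5} treats the growth rates and the link with B\"acklund transformations, section \ref{s6} contains three examples, and we close with what remains open.

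\section{Algebraic entropy for arbitrary algebraic maps}\label{s2}

Let $X$ be a smooth complex projective surface, $\K=\C(X)$, and $\Kb$ an algebraic closure of $\K$. An \emph{algebraic map} $\phi$ is given by an irreducible surface $\Gamma\subset X\times X$ whose projections $\pi_1,\pi_2$ are dominant, of degrees $N$ and $N'$. Choose $s\in\mathrm{Aut}(\Kb/\C)$ such that $({\bf x},s{\bf x})$ is a generic point of $\Gamma$, where ${\bf x}$ is the generic point of $X$. Put
$$U=\Gal(\Kb/\K),\qquad G=\langle U,s\rangle\subset \mathrm{Aut}(\Kb/\C).$$
A \emph{branch of length $n$} is an element $\sigma=u_1s\,u_2s\cdots u_ns$ with $u_i\in U$. The points $\sigma{\bf x}$ are the values of $\phi^n({\bf x})$. If the $u_i$ are chosen independently with Haar measure, the $N^n$ orbits of length $n$ are equally likely. (Galois groups were used in a similar way for curves in \cite{Kr}.)

A \emph{surface field} is a finitely generated subfield $\F\subset\Kb$ of transcendence degree two over $\C$, and a \emph{model} is a smooth projective surface with such a function field. Put $[\F:\K]=[\F\K:\K]/[\F\K:\F]$. Let $\cN$ be the direct limit of the real N\'eron--Severi spaces $\NS(Y)$ of all models under pull-back. We always use the normalized intersection form
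$$\alpha\cdot\alpha'=(\alpha\cdot\alpha')_Y/[\C(Y):\K].$$
This is the Picard--Manin space of \cite{BFJ,C}, enlarged to include finite covers. The group $G$ acts on $\cN$, preserving nef and pseudoeffective classes. The subgroup $U$ preserves the form, and $s$ multiplies it by $N'/N$. Fix an ample class $H\in\NS(X)$ with $H^2=1$.

\begin{defn}
The degree of $\sigma\in G$ is $d(\sigma)=H\cdot\sigma H$. The \emph{mean degree} $\delta_n$ is the average of $d(\sigma)$ over the branches of length $n$, and the entropy of $\phi$ is
$$\E=\lim_{n\to\infty}\frac{\log\delta_n}{n}.$$
\end{defn}

Since $N^n\delta_n=(\phi^n)^*H\cdot H$, the limit exists and $Ne^{\E}$ is the dynamical degree of \cite{DS}. Any two nef and big classes are bounded by multiples of each other in the pseudoeffective order. So changing $H$ or $X$ changes all degrees by bounded factors.

\begin{rem}
For $X=\P^2$, $d(\sigma)$ is the function field height of $\sigma{\bf x}$. In the situation of \cite{HRZ} there is a branch $\sigma$ of length one that maps $\K[\beta]$ into itself. The coefficients of $\sigma^n{\bf x}$ in a basis of $\K[\beta]$ are traces against the dual basis. Hence $d(\sigma^n)$ is comparable with $1+d_n$, where $d_n$ is the degree defined in \cite{HRZ}.
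\end{rem}

\begin{rem}
The Hodge index theorem gives $\delta_n\ge (N'/N)^{n/2}$. So $\phi$ and $\phi^{-1}$ can both have zero entropy only if $N=N'$. We then call $\phi$ \emph{balanced}, and we assume this from now on. In this case $G$ acts by isometries, and $\phi$ and $\phi^{-1}$ have the same mean degrees.
\end{rem}

The map is \emph{algebraically stable} on $X$ if $(\phi^n)^*=(\phi^*)^n$ on $\NS(X)$ for all $n$. This holds, for instance, if $\pi_1$ or $\pi_2$ is finite. We say that $\phi$ \emph{preserves a fibration} if some model of $\K$ has a morphism to a curve $B$, with connected fibres, whose fibre class is fixed by $s$. Equivalently, $\phi$ sends fibres to finite unions of fibres, and the induced correspondence on $B$ has equal degrees.

\begin{thm}\label{main}
Let $\phi$ be a balanced algebraic map of a surface.
\begin{enumerate}
\item[(A)] If $\E=0$, there is a constant $C$ such that $d(\sigma)\le Cn^2$ for every branch $\sigma$ of every length $n\geq1$.
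\item[(B)] Suppose that $\phi$ is algebraically stable on some model of $\K$. Then $\E=0$ if and only if $\delta_n$ is bounded or $\phi$ preserves a fibration. If $\E=0$ and $\delta_n$ is unbounded, then $\delta_n\sim cn$ or $\delta_n\sim cn^2$ for some $c>0$.
\item[(C)] Suppose that $\phi$, stable or not, preserves a fibration. Then either $\delta_n=O(n)$, or $\delta_n=cn^2+O(n)$ with $c>0$. In the second case:
\begin{itemize}
\item every branch of length $n$ has degree at least $cn^2$;
\item the general fibre maps onto an elliptic curve, and $\phi$ is affine in the elliptic integral along the fibres;
\item if $\phi$ maps each general fibre to itself, then it covers a translation of infinite order on the generic such elliptic curve.
\end{itemize}
\end{enumerate}
\end{thm}

\section{The invariant class}\label{s3}

Complete $\cN$ for the Hilbert norm $\|\alpha\|^2=2(\alpha\cdot H)^2-\alpha^2$, and let $\mathcal C$ be the closed convex cone $\{\alpha^2\ge0,\ \alpha\cdot H\ge0\}$. On $\mathcal C$ we have $\alpha\cdot\alpha'\ge\sqrt{\alpha^2\alpha'^2}$, with equality only for proportional classes. The bounded operators
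$$P=\int_U us\,du,\qquad P^\dagger=\int_U us^{-1}\,du$$
are adjoint on $U$-invariant classes, and $\delta_n=H\cdot P^nH$. The construction of an eigenvector below is adapted from \cite{BFJ}.

\begin{prop}\label{inv}
$\E=0$ if and only if $G$ fixes a nonzero $\theta\in\mathcal C$, and then (A) holds. Moreover, the following are equivalent: $\delta_n$ is bounded; $d$ is bounded on $G$; $G$ fixes a class of positive square. If $\E=0$ and $\delta_n$ is unbounded, then $\theta$ is nef, $\theta^2=0$, and $\theta$ is unique up to scale.
\end{prop}

\begin{proof}
Suppose $\E=0$. For $0<z<1$ put $a(z)=\sum z^n\delta_n\ge(1-z)^{-1}$ and
$$\theta_z=a(z)^{-1}\sum_{n\ge0}z^nP^nH .$$
Then $\theta_z\in\mathcal C$, $\theta_z\cdot H=1$, $\|\theta_z\|^2\le2$, and $zP\theta_z=\theta_z-H/a(z)$. A weak limit $\theta$ as $z\to1$ is nef and $U$-invariant, with $\theta\cdot H=1$ and $P\theta=\theta$. Now
$$\theta^2=\iint (us\theta)\cdot(u's\theta)\,du\,du',$$
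and the integrand is continuous and at least $\theta^2$. So the classes $us\theta$ are proportional. They all have the same product with $H$, so they are equal, and $s\theta=P\theta=\theta$.

If $\delta_n\le C$, then $\theta_z^2\ge C^{-2}$, because $P^nH\cdot P^mH\ge1$. The norm is weakly lower semicontinuous, so $\theta^2\ge C^{-2}$.

Conversely, let $G$ fix a nonzero $\theta\in\mathcal C$. Then $\sigma H\cdot\theta=H\cdot\theta$ and $(\sigma H)^2=1$ for all $\sigma\in G$. If $\theta^2>0$, these conditions define a bounded set, so $d$ is bounded. If $\theta^2=0$, then $|v|=\sqrt{-v^2}$ is a $G$-invariant seminorm on $\theta^\perp$ with kernel $\R\theta$. For a branch of length $n$ the triangle inequality gives
\begin{equation}\label{tri}
\sqrt{2d(\sigma)-2}=|\sigma H-H|\le n\,|sH-H| .
\end{equation}
This proves (A), and hence $\E=0$. Finally, two nonproportional fixed classes in $\mathcal C$ have a sum of positive square, which gives uniqueness.
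\end{proof}

\begin{lem}\label{cart}
If $\phi$ is stable on $X$, $\E=0$ and $\delta_n$ is unbounded, then $\theta$ is a multiple of an integral class on $X$.
\end{lem}

\begin{proof}
Let $p$ be the orthogonal projection onto $\NS(X)$. Its kernel is negative definite. Stability means that $pP^np=(pPp)^n$, and therefore
$$P^nH\cdot P^{\dagger m}H=\delta_{n+m}=pP^nH\cdot pP^{\dagger m}H .$$
The class $\theta$ is a weak limit of combinations of the $P^nH$. Applying Proposition \ref{inv} to $\phi^{-1}$ and using uniqueness, it is also a weak limit of combinations of the $P^{\dagger m}H$. Taking these limits one after the other gives $\theta^2=(p\theta)^2$, so $\theta=p\theta$.

The $G$-fixed subspace of $\NS(X)$ is defined over $\Q$, by the equation $\pi_1^*\alpha=\pi_2^*\alpha$. It contains no class of positive square, so its radical is $\R\theta$. This line is therefore rational.
\end{proof}

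\section{Invariant fibrations}\label{s4}

\begin{thm}\label{core}
Let $\theta\neq0$ be a nef integral class on $X$ with $\theta^2=0$, fixed by $G$. If $d$ is unbounded on $G$, then $\theta$ is proportional to the fibre class of a fibration of $X$.
\end{thm}

In this section we only use models $Y$ with $\theta\in\NS(Y)$. An irreducible curve $C\subset Y$ is \emph{null} if $\theta\cdot C=0$. Null curves of negative square give nonzero vectors with pairwise non-acute angles in the Euclidean space $(\theta^\perp\cap\NS(Y))/\R\theta$, so there are finitely many of them. The other null curves are pairwise disjoint and have classes proportional to $\theta$. By \cite[Theorem 2.1]{To}, three disjoint connected effective divisors with proportional classes are multiples of fibres of a morphism to a curve. So it suffices to find infinitely many null curves on $X$. By passing to a common cover, it suffices to find them on any model. We argue by contradiction and assume:
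\begin{equation}\label{fin}
\text{every model has only finitely many null curves.}
\end{equation}

\subsection{A uniform bound on ramification}

We use the following theorem of Beltrametti and Sommese \cite[Theorem 2.1]{BS}. Let $M$ be a nef and big line bundle with $M^2\ge4r+1$. If $r$ points fail to impose independent conditions on $|K_X+M|$, then some effective divisor $D$ with $M\cdot D<2r$ contains at least one of them.

\begin{lem}\label{ram}
There is a constant $c_0$ with the following property. For $\sigma\in G$, let $Y$ be a model of $\K\cdot\sigma\K$ with morphisms $p_1:Y\to X$ and $p_2:Y\to\sigma X$. Then their ramification divisors satisfy $R_i\cdot\theta\le c_0$.
\end{lem}

\begin{proof}
Fix an ample line bundle $A$ on $X$. Let $r=\deg p_1$ and $M=A+2r\theta$, so that $M^2\ge4r+1$. An effective divisor with $M\cdot D<2r$ consists of null curves. Hence $|K_X+M|$ separates any $r$ points that lie on no null curve.

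The $r$ points of a general fibre of $p_1$ have distinct images under $p_2$. By (\ref{fin}), these images lie on no null curve. So if $L=p_2^*\sigma(K_X+M)$, the sheaf $p_{1*}L$ is generically generated by global sections, and its determinant is effective. This determinant has class $p_{1*}(c_1(L)-\frac12R_1)$. Intersecting with the nef class $\theta=\sigma\theta$ gives
$$R_1\cdot\theta\le 2\,\sigma(K_X+M)\cdot\theta=2(K_X+A)\cdot\theta=:c_0 .$$
For $R_2$, replace $\sigma$ by $\sigma^{-1}$.
\end{proof}

\subsection{Confining the ramification to finitely many curves}

The next step is in the spirit of Schlichting's theorem on commensurated subgroups \cite{Sch}, and of the use of commensurated sets of divisors in \cite{CC}.

\begin{lem}\label{quot}
There is a surface field $\K_0\subset\K$ with $\Gal(\Kb/\K_0)\subset G$ such that the compositum $\K_\infty$ of all the fields $\sigma\K_0$, $\sigma\in G$, is unramified over $\K_0$ outside finitely many curves.
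\end{lem}

\begin{proof}
\emph{Step 1: an invariant measure.} Let $\cW$ be the set of valuation rings of $\Kb$ lying over non-null curves of $X$. By the projection formula any other model gives the same set, so $G$ acts on $\cW$. For $w\in\cW$ let $I_w(\F)\subset\Gal(\Kb/\F)$ be the inertia group. It is procyclic, and $I_w(\F\F')=I_w(\F)\cap I_w(\F')$.

For a non-null curve $E$ on a model over $X$, let $\cW_E$ be the profinite set of $w$ over $E$, and let $e(E/\K)$ be the ramification index of $E$ over $\K$. By the projection formula,
$$\mu(\cW_E)=e(E/\K)\;\theta\cdot E$$
defines a $U$-invariant measure on $\cW$ that is positive on nonempty open sets. As $\theta$ is fixed by $G$, the measure $\sigma_*\mu$ is given by the same formula with $e(E/\sigma\K)$.

Let $G$ act on pairs $(w,J)$, with $J$ a subgroup of $G$, by $\sigma(w,J)=(\sigma w,\sigma J\sigma^{-1})$. Put
$$\Lambda=\{(w,I_w(\K)):w\in\cW\},\qquad \Xi=\bigcup_{\sigma\in G}\sigma\Lambda .$$
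Each $\sigma\Lambda=\{(w,I_w(\sigma\K))\}$ is a copy of $\cW$, and we give it the measure $\sigma_*\mu$. Two copies $\sigma\Lambda$ and $\sigma'\Lambda$ overlap in the open set where $\sigma\K\cdot\sigma'\K$ is unramified over both fields, and there the two measures agree. We obtain a $G$-invariant measure $\nu$ on $\Xi$.

The $U$-orbits in $\Xi$ are open, because $U\cap\sigma U\sigma^{-1}$ is open in $\sigma U\sigma^{-1}$. So they have positive measure. The $U$-orbits in $\Lambda$ are the sets $\Lambda_C$ over the non-null curves $C\subset X$, and $\nu(\Lambda_C)=\theta\cdot C\ge1$.

\emph{Step 2: a fixed point.} In the notation of Lemma \ref{ram}, let $e_1,e_2$ be the ramification indices of $p_1,p_2$ along a non-null curve $E\subset Y$. If $(e_1,e_2)\ne(1,1)$, then $e_1\le2(e_1-1)+(e_2-1)$. Hence
$$\nu(\Lambda\setminus\sigma\Lambda)=\sum_{(e_1,e_2)\neq(1,1)}e_1\,\theta\cdot E\le(2R_1+R_2)\cdot\theta\le3c_0$$
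for all $\sigma\in G$. So the indicator functions $1_{\sigma\Lambda}$ form a bounded $G$-orbit in the affine Hilbert space $1_\Lambda+L^2(\nu)$.

The circumcentre $f$ of this orbit is fixed by $G$. It is the limit of a sequence of finite convex combinations $f_j$ of the $1_{\sigma\Lambda}$, and by averaging we may take each $f_j$ to be $U$-invariant. Since $U$-orbits are open and have positive measure, $f$ is a $G$-invariant function defined at every point, and $f_j\to f$ pointwise. Note that $f_j(w,J)$ is the total weight of those $\sigma$ for which $I_w(\sigma\K)=J$.

Let $\Sigma$ be the set of curves $C$ such that $f<1$ on $\Lambda_C$. We claim that $\Sigma$ is finite. On a $G$-orbit contained in $\Lambda$, every $f_j$ equals $1$. Any other $G$-orbit meets $\Lambda\setminus s\Lambda$ or $\Lambda\setminus s^{-1}\Lambda$. These two sets lie over finitely many curves, so there are finitely many such orbits. If $f<1$ on one of them, that orbit contains finitely many $\Lambda_C$, because $f$ is constant on it, $f-1_\Lambda\in L^2$ and $\nu(\Lambda_C)\ge1$. This proves the claim.

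\emph{Step 3: a finite quotient.} For each $w$ there is at most one $J$ with $f(w,J)=1$. Call it $J_w$ when it exists. Then $J_{\sigma w}=\sigma J_w\sigma^{-1}$, and $J_w=I_w(\K)$ when $w$ lies over a curve outside $\Sigma$.

For each $C\in\Sigma$ pick one $w$ over $C$ and, if $J_w$ exists, a topological generator of $J_w$. Let $T$ be the finite set of these generators and their inverses, and put $U_0=\langle U,T\rangle\subset G$. For the chosen $w$, the subgroup $J_w\cap U$ is open in $J_w$, so $J_w\subset U_0$. Conjugating by $U$, we see that $U_0$ contains every $J_w$.

We show that $[U_0:U]$ is finite, assuming as we may that $T\ne\emptyset$. Write $UTU=\tau_1U\cup\dots\cup\tau_lU$, where each $\tau_i$ is a $U$-conjugate of an element of $T$. Then $\tau_i\in J_{w_i}$ for some $w_i$. For large $j$ we have $f_j(w_i,J_{w_i})>1-1/l$ for all $i$. So a single $\sigma$ satisfies $I_{w_i}(\sigma\K)=J_{w_i}$ for all $i$, and all the $\tau_i$ lie in $\sigma U\sigma^{-1}$. By induction, $(UTU)^n$ is the union of the cosets $\tau_{i_1}\cdots\tau_{i_n}U$. Therefore
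$$U_0\subset(\sigma U\sigma^{-1})\,U,$$
which is a finite union of cosets of $U$.

It follows that $U_0=\Gal(\Kb/\K_0)$ for a surface field $\K_0\subset\K$. Since $\theta$ is fixed by $U_0$, it descends to the quotient of an equivariant model of a Galois closure of $\K/\K_0$, and so to a model of $\K_0$.

Let $w$ lie over a non-null curve outside $\Sigma$. For every $\sigma\in G$ we have $\sigma^{-1}I_w(\K)\sigma=J_{\sigma^{-1}w}\subset U_0$. So $I_w(\K)$ fixes $\sigma\K_0$, and hence it fixes $\K_\infty$. Outside finitely many curves $I_w(\K)=I_w(\K_0)$, and there are finitely many null curves. The lemma follows.
\end{proof}

\subsection{The canonical class}

The field $\K_\infty$ is stable under $G$ and Galois over $\K_0$. For the rest of this section, $\F$ and $\F'$ denote surface fields between $\K_0$ and $\K_\infty$.

\begin{lem}\label{can}
Every model $Y$ of $\F$ satisfies $K_Y\cdot\theta=0$. In particular, any extension $\F'/\F$ is unramified along non-null curves.
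\end{lem}

\begin{proof}
If $K_Y\cdot\theta<0$, then by Riemann--Roch a multiple of $\theta$ moves in a pencil, contrary to (\ref{fin}).

Suppose $K_Y\cdot\theta>0$, and let $H_Y$ be ample on $Y$. For large $m$ the class $K_Y+m\theta$ is big, so $K_Y+m\theta-\varepsilon H_Y$ is pseudoeffective for some $\varepsilon>0$. Let $D\subset Y$ be a reduced curve outside which $\K_\infty/\F$ is unramified. For $\sigma\in G$, take a model $Z$ of $\F\cdot\sigma\F\subset\K_\infty$ over $Y$ and $\sigma Y$. Then $K_Z=K_Y+R=\sigma K_Y+R'$, with $R$ and $R'$ effective and $R\cdot H_Y\le D\cdot H_Y$. Hence
$$\varepsilon\,\sigma H_Y\cdot H_Y\le(\sigma K_Y+m\theta)\cdot H_Y\le(K_Y+D+m\theta)\cdot H_Y .$$
So $d$ is bounded on $G$, a contradiction.

The last assertion follows from the ramification formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
For each $\F$, contract null $(-1)$-curves until we reach a model $Y$ that has none. The first reduction is standard (compare \cite{A,G}). Rescale $\theta$ to be integral on $Y$. A $K_Y$-negative extremal ray is spanned by a curve $\ell$ with $-K_Y\cdot\ell\le3$ which is a $(-1)$-curve or moves, so $\theta\cdot\ell\geq1$. By the cone theorem $K_Y+3\theta$ is nef. It is orthogonal to $\theta$, so the Hodge index theorem gives
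$$K_Y\equiv\lambda\theta\quad\text{for some }\lambda\in\Q,\qquad K_Y^2=0 .$$

If $\lambda>0$, then $Y$ is properly elliptic and its fibres are null. If $\lambda=0$, a finite \'etale cover of $Y$ is a K3 or abelian surface, and there a nef integral class of square zero defines an elliptic fibration. Both cases contradict (\ref{fin}). So $\lambda<0$ for every $\F$, and $Y$ is either rational with Picard number $10$ or ruled over an elliptic curve.

Suppose that some $Y$ is ruled over an elliptic curve, with fibre class $\Phi$. For $\sigma\in G$, a model of $\F\cdot\sigma\F$ is irregular, so it is also ruled over an elliptic curve. Its rational fibres map to fibres of $Y$ and of $\sigma Y$, so $\sigma\Phi$ is proportional to $\Phi$. Since $K_Y\cdot\Phi<0$ we have $\theta\cdot\Phi>0$, which forces $\sigma\Phi=\Phi$. Then $G$ fixes the class $\Phi+\theta$ of positive square, a contradiction. So every $Y$ is rational.

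\emph{The extension $\K_\infty/\K_0$ is finite.} By Riemann--Roch, $-K_Y$ is effective, so some connected component $\Delta_Y$ of the union of the null curves supports a divisor proportional to $\theta$. There is only one such component, on $Y$ or on any blow-up of $Y$, because two would span a pencil. By adjunction, $\Delta_Y$ is a configuration of Kodaira type. It has at most $9$ irreducible components, so its Euler number satisfies $0\le e(\Delta_Y)\le10$. The other null curves form at most $8$ ADE configurations. Contract these in $Y\setminus\Delta_Y$ to get a normal surface $V_\F$ with at most $8$ quotient singularities.

Let $\F\subset\F'$, and let $Z$ be a model of $\F'$ over both $Y$ and $Y'$. By uniqueness, $\Delta_Y$ and $\Delta_{Y'}$ have the same preimage in $Z$. Its complement maps properly to $V_\F$ and to $V_{\F'}$, and both maps contract exactly the null curves. So $V_{\F'}\to V_\F$ is a finite morphism. By Lemma \ref{can} and purity of the branch locus, it is \'etale over the smooth locus.

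Now suppose that $\F/\K_0$ is Galois of very large degree. The points of $V_\F$ over a given singular point of $V_{\K_0}$ are conjugate. The local degree at each is bounded by the order of the local fundamental group below, so there are more than $8$ of them, and hence they are smooth. Thus $V_\F=Y\setminus\Delta_Y$ is smooth, and $e(Y)=12$ gives $2\le e(V_\F)\le12$. The same holds for every larger Galois extension $\F'$. But then $e(V_{\F'})=[\F':\F]\,e(V_\F)$, so $[\F':\F]\le6$. Hence $\K_\infty/\K_0$ is finite.

\emph{Conclusion.} Take $\F=\K_\infty$, so that $G$ acts birationally on $Y$. For $\sigma\in G$ we have $\sigma K_Y\equiv\lambda\theta\equiv K_Y$. On a common resolution of $Y$ and $\sigma Y$, the two relative canonical divisors are therefore numerically equivalent. An effective divisor with negative definite support is the only effective divisor in its class, so they are equal. Thus $\sigma$ acts as an automorphism of $Y$.

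Since $d$ is unbounded, the image of $G$ in $\mathrm{GL}_{10}(\mathbb Z)$ is infinite, so it contains an element $g$ of infinite order. As $g$ fixes $\theta$, its spectral radius is $1$. Gizatullin's theorem \cite{G} says that such an automorphism of a rational surface preserves an elliptic fibration. The fibre class is proportional to $\theta$, since otherwise $g$ would fix a class of positive square and have finite order. This contradicts (\ref{fin}).
\end{proof}

\section{Degree growth and B\"acklund transformations}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}(B)]
The equivalence follows from Proposition \ref{inv}, Lemma \ref{cart} and Theorem \ref{core}.

Suppose that $\E=0$ and $\delta_n$ is unbounded. By stability $\delta_n$ satisfies a linear recurrence, and by (A) it is $O(n^2)$. So $\delta_n=n^k(c(n)+o(1))$, where $k\in\{1,2\}$ and $c(n)$ is a nonzero trigonometric sum. The quantity $2\delta_n-2$ is the mean of $|\sigma H-H|^2$, so Minkowski's inequality gives $\delta_{n+1}-\delta_n=O(\sqrt{\delta_n})$. Hence $c(n+1)-c(n)\to0$, and $c(n)$ is constant.
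\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(C)]
Let $\theta$ be the fibre class of $X\to B$. Let $\cV\subset\cN$ be the span of all curves contained in fibres, on all models over $X$. It is $G$-invariant. Each $D\in\cV$ lies between two multiples of $\theta$ in the pseudoeffective order, so $\sigma D\cdot H$ is bounded on $G$.

Let $\mathcal M$ be the space of $U$-invariant classes in $\cN$ orthogonal to $\cV$. It lies in $\NS(X)$, and $P$ acts on the Euclidean space $\mathcal M/\R\theta$ with norm at most $1$. So this space is the direct sum of the kernel and the image of $P-1$. By Zariski's lemma, every $U$-invariant class in $\cN$ orthogonal to $\theta$ lies in $\mathcal M+\cV$. We may therefore write
$$PH-H=\xi+(P-1)\eta+D,\qquad \xi,\eta\in\mathcal M,\quad D\in\cV,\quad P\xi-\xi\in\R\theta .$$
By (\ref{tri}) and the Cauchy--Schwarz inequality, $(P^n\eta-\eta)\cdot H=\eta\cdot(P^{\dagger n}H-H)=O(n)$. Hence
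$$\delta_n=1+\sum_{k<n}P^k(PH-H)\cdot H=\sum_{k<n}P^k\xi\cdot H+O(n).$$
If $\xi\in\R\theta$, then $\delta_n=O(n)$.

Otherwise $|\xi|>0$. The operator $P$ is an average of isometries, so strict convexity gives $s\xi=\xi+b\theta$ for some $b\in\R$. Pairing the decomposition of $PH-H$ with $\xi$, and using $P^\dagger\xi=\xi-b\theta$, we find $b\,\theta\cdot H=|\xi|^2>0$. Therefore
$$\delta_n=\tfrac12|\xi|^2n^2+O(n).$$
A branch $\sigma$ of length $n$ satisfies $\xi\cdot(\sigma H-H)=-n|\xi|^2$. So $|\sigma H-H|\ge n|\xi|$, and $d(\sigma)\ge1+\frac12|\xi|^2n^2$.

It remains to find the elliptic curves. The conditions $\xi\in\mathcal M$ and $s\xi-\xi\in\R\theta$ are rational and linear, so we may now take $\xi$ rational, still with $b\neq0$. We record that
\begin{equation}\label{no}
\text{no class }\alpha\in\cN\text{ with }\alpha\cdot\theta\ne0\text{ satisfies }s\alpha-\alpha\in\cV .
\end{equation}
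Indeed, $(s\alpha-\alpha)\cdot\xi=-b\,\alpha\cdot\theta$, while $\xi$ is orthogonal to $\cV$.

Let $\bk$ be the algebraic closure of $\C(B)$ in $\Kb$. It is stable under $G$. Let $C$ be the generic fibre, viewed over $\bk$, and $J$ its Jacobian. For an abelian variety $\mathcal A$ over $\bk$, let $\MW(\mathcal A)$ be the quotient of $\mathcal A(\bk)\otimes\Q$ by the constant points, that is, those coming from the $\bk/\C$-trace. This is an exact functor on abelian varieties up to isogeny. By the Shioda--Tate theorem, $\xi$ restricts to a nonzero element of $\MW(J)$.

Let $\mathcal A\ne0$ be the smallest abelian subvariety of $J$ with $\xi\in\MW(\mathcal A)$. Dualizing gives a morphism $q:C\to\mathcal A^\vee$. Put
$$V=q^*H^0(\mathcal A^\vee,\Omega^1)\subset\Omega^1_{\Kb/\bk},\qquad\text{so that}\quad\dim_\bk V=\dim\mathcal A .$$
The space $V$ is unchanged if $C$ is replaced by a finite cover. Since $G$ fixes $\xi$ modulo $\theta$, it preserves $V$.

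If $\dim V\ge2$, a basis of $V$ defines a map to projective space that is nonconstant along the fibres. Its hyperplane class $\alpha$ has $\alpha\cdot\theta>0$. Also $s\alpha-\alpha\in\cV$, because $s$ changes the basis by a matrix with entries in $\bk$. This contradicts (\ref{no}). So $\mathcal A^\vee$ is an elliptic curve, $V=\bk\,\omega$, and $s\omega=\kappa\omega$ with $\kappa\in\bk$. In terms of $z=\int\omega$, each branch of $\phi$ therefore reads
$$\tilde z=\kappa z+t,$$
with $\kappa$ and $t$ constant along the fibres.

Finally, suppose that $\phi$ preserves each general fibre. Since $U$ maps onto $\Gal(\bk/\C(B))$, we may choose $s$ to fix $\bk$ pointwise. Let $\pi_1,\pi_2:C'\to C$ be the corresponding component of the fibre of $\Gamma$, normalized. By minimality, $\pi_1^*\mathcal A=\pi_2^*\mathcal A$. So $\pi_2^*=\pi_1^*\circ\psi$ on $\mathcal A$, for some $\psi$ in the field $\mathrm{End}(\mathcal A)\otimes\Q$. As $\psi\xi=\xi\ne0$, we have $\psi=1$. Dually, $q\circ\pi_2-q\circ\pi_1$ is a constant point of $\mathcal A^\vee(\bk)$. If this point were torsion, the class of the closure of $q^*(0)$ would contradict (\ref{no}).
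\end{proof}

In the last case $\phi$ has a first integral, and modulo a finite map it acts by an addition formula on the elliptic level curves. This is the form taken by B\"acklund transformations with one degree of freedom \cite{KV}.

\section{Examples}\label{s6}

\subsection{The Cohen map}

This is the map $(x,y)\mapsto(y,\beta-x)$ with $\beta^2=y^2+\epsilon^2$ and $\epsilon\neq0$. Its graph is the quadric $\beta^2=y^2+\epsilon^2z^2$ in $\P^3$, with the two projections
$$(x:y:z)\qquad\text{and}\qquad(y:\beta-x:z)$$
to $\P^2$. Both have degree $2$ and no base points, and both pull $\mathcal O(1)$ back to $\mathcal O(1)$. So $sH=H$, every branch has degree $1$, and $\E=0$. Yet the Cohen map has no algebraic first integral \cite{RT}. For general algebraic maps, then, zero entropy does not imply algebraic integrability.

\subsection{A B\"acklund transformation}

For the cubic Hamiltonian treated in \cite{HRZ}, the transformation is translation by $\pm T$ on the level curve $p^2=4q^3+\gamma^2-4\mu^3$, where $T$ is the point $(q,p)=(\mu,\gamma)$. For $\mu\ne0$ this family has a cuspidal fibre, so $T$ is not torsion.

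A branch of length $n$ is translation by $ST$, where $S$ is a sum of $n$ independent signs. Its degree is comparable to $1+S^2$, since the N\'eron--Tate height is quadratic. The branch followed in \cite{HRZ} has $S=n$ and quadratic growth, while the mean degree is comparable to $n$. Both alternatives in (C) thus occur: the first for the two-valued map, and the second for its lift to the double cover on which $\gamma$ is single-valued.

\subsection{An unstable map}

Consider the balanced two-valued map
$$\tilde x=x+2\beta+1,\qquad\tilde y=y+\frac1x,\qquad\beta^2=x,$$
which preserves the fibration by $x$. Its branches are
$$x_n=(\beta+S_n)^2,\qquad y_n=y+\sum_{k<n}(\beta+S_k)^{-2},$$
where $S_k$ is a simple random walk starting at $0$. Let $r_n$ be the number of distinct values among $S_0,\dots,S_{n-1}$. Then $y_n$ has degree $2r_n$ in $\beta$. On $\P^1\times\P^1$, with $H$ proportional to the sum of the two rulings, this gives $d(\sigma)=1+r_n/2$. The mean of $r_n$ is asymptotic to $\sqrt{8n/\pi}$, so
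$$\delta_n\sim\sqrt{2n/\pi}.$$
No birational surface map has this growth. By (B), the map is not algebraically stable on any model.

The branch $\tilde\beta=\beta+1$ is of the kind considered in \cite{HRZ}. It is the de Jonqui\`eres map $(\beta,y)\mapsto(\beta+1,y+\beta^{-2})$, which has linear degree growth. The fibre class of a rational first integral would be fixed by this map, and so would be proportional to the class of $x=\mathrm{const}$. The integral would then be a periodic rational function of $\beta$, hence constant. So this map has zero entropy but no first integral, and it is not a B\"acklund transformation of an algebraic Hamiltonian system.

\section{Conclusions}

In two dimensions, the vanishing of the mean entropy controls every branch of a balanced algebraic map, with no restriction on the field extensions involved. For stable maps, the dichotomy of Gizatullin and Diller--Favre between bounded degrees and an invariant fibration holds for any number of branches. The expectation in \cite{HRZ} that zero entropy should lead to a B\"acklund transformation fails for bounded and for linear growth. It holds, up to a finite map on the level curves, for maps with a first integral and quadratic mean growth.

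We have not proved the existence of a fibration for maps that are stable on no model. Stability entered that proof only in Lemma \ref{cart}. By Theorem \ref{core}, the remaining question is whether the invariant class of an unbounded map of zero entropy is always defined on some model. It would also be interesting to determine all the rates of mean growth between bounded and linear.

\end{document}
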